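\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Entropy, Convex Functions, Simplices]{Entropy of Convex Functions by Self-Similarity of the Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A41, 41A46; Secondary 52A27, 52B11}
\keywords{metric entropy, bracketing entropy, convex functions, polytopes, Moreau envelope}

\begin{abstract}
Gao and Wellner proved that the convex functions in the unit ball of $L^r$ on a $d$-polytope have $\eps$-entropy of order $\eps^{-d/2}$ in $L^p$, $1\le p<r\le\infty$, with an upper bound linear in the size of a triangulation. We give a short proof that assumes no entropy estimate, not even Bronshtein's. A simplex is the union of a compact part of its interior and $d(d+1)$ simplices of arbitrarily small volume. By affine invariance, the small simplices contribute at most half of the bound to be proved, and are absorbed. We also derive the bounds for general convex bodies and for the ball.
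\end{abstract}

\maketitle

\section{Introduction}

For a subset $T$ of a normed space, let $N(\eps,T,\|\cdot\|)$ be the least number of closed balls of radius $\eps$ whose union contains $T$. Its logarithm is the metric entropy of $T$ \cite{KT}, a quantity that governs rates of convergence in nonparametric estimation. For a class of functions one also uses the bracketing number $N_{[\,]}(\eps,T,\|\cdot\|_p)$. This is the least number of sets $\{f:\underline f\le f\le\overline f\}$ with $\|\overline f-\underline f\|_p\le\eps$ that cover $T$.

Let $\Omega\subset\R^d$ be a convex body, that is, a compact convex set with non-empty interior, and let $|\Omega|$ be its volume. We consider the class $\cC_r(\Omega)$ of convex functions $f:\Omega\to\R$ with $\|f\|_{L^r(\Omega)}\le1$; for $r=\infty$ this means $|f|\le 1$ on $\Omega$. Throughout,
\[
1\le p<r\le\infty,\qquad \frac1q=\frac1p-\frac1r .
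\]
Unless otherwise stated, $C$ and $c$ are positive constants depending only on $d,p,r$.

We first recall earlier work. Improving on Dudley \cite{Du}, Bronshtein \cite{Br} found the rate $\eps^{-d/2}$ in the supremum norm for bounded, uniformly Lipschitz convex functions. The Lipschitz condition was removed, in integral norms, by Gao \cite{Ga} and Dryanov \cite{Dr} on intervals and by Guntuboyina and Sen \cite{GS} on cubes. Guntuboyina \cite{Gu} treated $r<\infty$ on boxes. Gao and Wellner \cite{GW} settled the case of all polytopes, and Doss \cite{Do} gave further bracketing bounds on polytopes. More recently, Wang \cite[Appendix B.5]{Wa} bounded a related Gaussian supremum by cutting a simplex into infinitely many boxes in barycentric coordinates.

Our purpose is to give a simple proof of the main theorem of Gao and Wellner \cite[Theorem 1.1]{GW}.

\begin{theorem}\label{thm1}
Let $\Omega$ be a convex body in $\R^d$.

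(i) There is $c_1>0$, depending only on $d$, such that for $0<\eps<|\Omega|^{1/q}$,
\[
\log N(\eps,\cC_r(\Omega),\|\cdot\|_p)\ge c_1|\Omega|^{\frac d{2p}-\frac d{2r}}\eps^{-d/2}.
\]

(ii) If $\Omega$ has a triangulation into $m$ $d$-simplices, then for all $\eps>0$,
\[
\log N(\eps,\cC_r(\Omega),\|\cdot\|_p)\le Cm|\Omega|^{\frac d{2p}-\frac d{2r}}\eps^{-d/2}.
\]
For $r=\infty$ this also holds with $N_{[\,]}$ in place of $N$. For a polytope with $v$ vertices one can take $m=O(v^{\lceil d/2\rceil})$.
\end{theorem}

The range of $\eps$ in (i) is not stated in \cite{GW}. It is the largest possible, since a single ball suffices when $\eps\ge|\Omega|^{1/q}$.

Separating the interior from the boundary, rescaling the boundary pieces and iterating is the strategy of \cite{GW}. There the pieces may gain a facet at each step. The recursion therefore runs over all polytopes and has two variables. It needs a uniform normalization, an inradius inequality, and an interior estimate with explicit dependence on the distance to the boundary. The proofs for boxes \cite{GS,Gu} use instead a partition with an unbounded number of scales, and tune the accuracy on each piece. All of these proofs rest on Bronshtein's theorem.

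The new point here is Lemma~\ref{cover}: the boundary pieces can be taken to be $d(d+1)$ overlapping affine copies of the simplex itself. If $E(\eps)$ is the entropy on a simplex of volume one, this gives at once
\[
E(\eps)\le C_a\,\eps^{-d/2}+d(d+1)\,E(\eps/a)
\]
with $a>0$ as small as we like, and hence $E(\eps)\le C\eps^{-d/2}$. Only one interior set is used, and all pieces are given the same accuracy. The case of Bronshtein's theorem needed on that set is proved directly in Lemma~\ref{lip}. The proof of Theorem~\ref{thm1} consists of Sections \ref{s:scale}--\ref{s:poly} and \ref{s:lower}.

The same lemmas lead quickly to the other three theorems of \cite{GW}. Let $\cD=(D_1,D_2,\dots)$ be a finite or infinite sequence of $d$-simplices in $\Omega$ with disjoint interiors. Following \cite{GW}, put
\[
S_\cD(t)=\inf\{j\ge1:\ |\Omega\setminus(D_1\cup\dots\cup D_j)|\le t|\Omega|\}.
\]

\begin{theorem}\label{thm2}
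Let $\beta=2q/(2q+d)$ and $\delta=\frac14(2^{-1/p}\eps)^q$. For every convex body $\Omega$, every such $\cD$, and $0<\eps<1$,
\[
\log N(\eps|\Omega|^{1/q},\cC_r(\Omega),\|\cdot\|_p)\le C\int_\delta^1\frac{S_\cD(t)}t\,dt
+C\Bigl(\int_\delta^1\Bigl(\frac{S_\cD(t)}t\Bigr)^{\beta}dt\Bigr)^{1/\beta}\eps^{-d/2}.
\]
For $r=\infty$ the right side also bounds $\log N_{[\,]}(2\eps|\Omega|^{1/p},\cC_\infty(\Omega),\|\cdot\|_p)$.
\end{theorem}

\begin{theorem}\label{thm3}
For every convex body $\Omega$ and $0<\eps<1$,
\[
\log N(\eps|\Omega|^{1/q},\cC_r(\Omega),\|\cdot\|_p)\le
\begin{cases}
C\eps^{-(d-1)q/2}&\text{if }(d-1)q>d,\\
C\eps^{-d/2}(\log(2/\eps))^{1+d/(2q)}&\text{if }(d-1)q=d,\\
C\eps^{-d/2}&\text{if }(d-1)q<d.
\end{cases}
\]
For $r=\infty$ this also holds with $N_{[\,]}$ in place of $N$.
\end{theorem}

\begin{theorem}\label{thm4}
If $\Omega$ is a Euclidean ball and $0<\eps<1$, then
\[
\log N(\eps|\Omega|^{1/q},\cC_r(\Omega),\|\cdot\|_p)\ge c\,\eps^{-\max\{d,(d-1)q\}/2}.
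\]
\end{theorem}

\begin{remark}
These three statements differ slightly from those in \cite{GW}. The bracketing part of Theorem~\ref{thm2} is a little weaker, having $2\eps$ where \cite{GW} has $\eps$. In Theorem~\ref{thm3} we write $\log(2/\eps)$ for $|\log\eps|$, and the factor $|\Omega|^{1/q}$ can be dropped for bodies inside the unit ball. Theorem~\ref{thm4} is stated in \cite{GW} for $r=\infty$ only.
\end{remark}

\section{Proofs}

We write $\|x\|$ for the Euclidean norm on $\R^d$.

\subsection{Scaling and Patching}\label{s:scale}

Balls and brackets can be handled together. An \emph{$\eps$-cell on $A$} is a set of functions of the form
\begin{align*}
&\{f:\|f-g\|_{L^p(A)}\le\eps\}&&\text{if }r<\infty,\\
&\{f:|f-g|\le w\text{ on }A\},\quad \|w\|_{L^p(A)}\le\eps,&&\text{if }r=\infty.
\end{align*}
Let $H(\eps,\Omega)$ be the logarithm of the least number of $\eps$-cells on $\Omega$ that cover $\cC_r(\Omega)$. It is at least $\log N(\eps,\cC_r(\Omega),\|\cdot\|_p)$, and for $r=\infty$ it equals $\log N_{[\,]}(2\eps,\cC_\infty(\Omega),\|\cdot\|_p)$. So it suffices to prove the upper bounds for $H$. We use three immediate facts.

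\smallskip
(a) \emph{Scaling.} Both $H(\eps|\Omega|^{1/q},\Omega)$ and $N(\eps|\Omega|^{1/q},\cC_r(\Omega),\|\cdot\|_p)$ are unchanged when $\Omega$ is replaced by its image under an invertible affine map $T$. Indeed, $f\mapsto|\det T|^{1/r}f\circ T$ maps $\cC_r(T\Omega)$ onto $\cC_r(\Omega)$ and multiplies $L^p$ norms by $|\det T|^{-1/q}$.

(b) \emph{Small sets.} If $A\subset\Omega$, then $\cC_r(\Omega)$ lies in one $|A|^{1/q}$-cell on $A$. Take $g=0$ and use H\"older's inequality, or take $w=1$. In particular $H(\eps,\Omega)=0$ for $\eps\ge|\Omega|^{1/q}$.

(c) \emph{Patching.} Suppose that $\Omega=\bigcup_iA_i$ is a finite union, and that a class of functions is covered by $N_i$ $\eps_i$-cells on $A_i$ for each $i$. Then it is covered by $\prod_i N_i$ cells on $\Omega$ of radius $(\sum_i\eps_i^p)^{1/p}\le\sum_i\eps_i$. To see this, use the $i$-th choice of $g$ and $w$ on $A_i\setminus\bigcup_{j<i}A_j$.
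\smallskip

In Sections \ref{s:worst} and \ref{s:lower} we also use the standard fact that every convex body has an affine image satisfying
\begin{equation}\label{position}
[-1,1]^d\subset\Omega\subset[-3d,3d]^d.
\end{equation}
To obtain it, map a simplex of largest volume in $\Omega$ to $\operatorname{conv}(0,e_1,\dots,e_d)$. Replacing $e_i$ by $x\in\Omega$ multiplies the volume by $|x_i|$, so $[0,1/d]^d\subset\Omega\subset[-1,1]^d$. Then apply $x\mapsto 2dx-(1,\dots,1)$.

\subsection{Away from the Boundary}

The first lemma is Bronshtein's upper bound \cite{Br}. We pass to the Moreau envelope \cite{Mo}, which has bounded second differences, and code it on a grid in the manner of \cite{KT}. These tools are classical. Moving a point along its subgradient is the analogue for functions of Dudley's use of outer normals \cite{Du}, and Wang \cite{Wa} uses Moreau envelopes to bound Gaussian suprema over convex functions.

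\begin{lemma}\label{lip}
Let $K\subset\R^d$ be compact and convex. Let $\cF$ be a family of continuous convex functions on $K$ that are bounded by $A$ and have, at every point of $K$, a subgradient of norm at most $A$. For $0<\eps\le1$, the family $\cF$ splits into at most $\exp(C\eps^{-d/2})$ classes, in each of which any two functions differ by at most $\eps$ on $K$. Here $C$ depends only on $d$, $K$ and $A$.
\end{lemma}

\begin{proof}
For $f\in\cF$ and $z\in\R^d$ put
\[
u_f(z)=\min_{y\in K}\bigl\{f(y)+\|y-z\|^2\bigr\}.
\]
The function $u_f$ is convex, because the expression in braces is jointly convex. The function $u_f(z)-\|z\|^2$ is concave, because it is a minimum of affine functions. Thus, whenever $z=\sum\theta_iz_i$ is a convex combination,
\begin{equation}\label{jensen}
0\le\sum\theta_iu_f(z_i)-u_f(z)\le\sum\theta_i\|z_i-z\|^2.
\end{equation}
Fix an integer $R$ such that $Z=[-R,R]^d$ contains the $A$-neighborhood of $K$. The functions $u_f$ are uniformly bounded on $Z$.

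Let $f,g\in\cF$ and $x\in K$. Take a subgradient $\xi$ of $g$ at $x$ with $\|\xi\|\le A$, and put $z=x+\xi/2\in Z$. Then $0$ is a subgradient of $g+\|\cdot-z\|^2$ at $x$, so $u_g(z)=g(x)+\|x-z\|^2$. Also $u_f(z)\le f(x)+\|x-z\|^2$. Subtracting, and then exchanging $f$ and $g$, we get
\begin{equation}\label{recover}
\sup_K|f-g|\le\sup_Z|u_f-u_g|.
\end{equation}

Let $k=\lceil\sqrt{(d+1)/\eps}\,\rceil$. Classify $f$ by the integers $\lfloor k^2u_f(z)\rfloor$, where $z$ runs over the grid $Z\cap k^{-1}\Z^d$. If $f$ and $g$ are in the same class, then $|u_f-u_g|\le k^{-2}$ on the grid. Each $z\in Z$ is a convex combination of the vertices of a grid cube, so \eqref{jensen} gives $|u_f-u_g|\le(d+1)k^{-2}\le\eps$ on $Z$. By \eqref{recover}, $|f-g|\le\eps$ on $K$.

To count the classes, consider a grid line parallel to $e_1$. By \eqref{jensen}, the second differences of $k^2u_f$ along it lie in $[0,2]$. Those of the recorded integers therefore lie in $\{-1,0,1,2,3\}$. The first two integers on the line have $O(k^2)$ possible values each, and every later one has at most five, given its predecessors. This leaves $e^{O(k)}$ possibilities for each of the $(2Rk+1)^{d-1}$ lines, and $e^{O(k^d)}$ in all.
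\end{proof}

\begin{lemma}\label{interior}
If $K$ is a compact convex subset of the interior of $\Omega$, then the restrictions of $\cC_1(\Omega)$ to $K$ satisfy the hypothesis of Lemma~\ref{lip}, with $A$ depending only on $K$ and $\Omega$.
\end{lemma}

\begin{proof}
Choose a closed ball $B$ with center $0$ and radius $\rho>0$ such that $K+2B\subset\Omega$. For $f\in\cC_1(\Omega)$, $x\in K+B$ and $y\in B$, convexity gives
\[
2f(x+y/2)-f(x+y)\le f(x)\le\tfrac12f(x+y)+\tfrac12f(x-y).
\]
Averaging over $y\in B$ yields $|f|\le A_0:=(2^{d+1}+1)/|B|$ on $K+B$. At an interior point $x\in K$, the function $f$ is continuous and has a subgradient $\xi$. Moving a distance $\rho$ from $x$ in the direction of $\xi$ shows that $\rho\|\xi\|\le2A_0$.
\end{proof}

\subsection{On a Simplex}

This subsection contains the main step.

\begin{lemma}[Self-similar cover]\label{cover}
Let $0<t<1$. A $d$-simplex $D$ is the union of a compact convex subset $K$ of its interior and $d(d+1)$ simplices of volume $t|D|$.
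\end{lemma}

\begin{proof}
Let $v_0,\dots,v_d$ be the vertices of $D$ and $\lambda_0,\dots,\lambda_d$ the barycentric coordinates. Put $K=\{\min_i\lambda_i\ge t/(d+1)\}$. For $i\ne j$, let $D_{ij}\subset D$ be the simplex obtained by sliding $v_i$ along an edge to $v_{ij}=tv_i+(1-t)v_j$. It has volume $t|D|$.

If $x\in D\setminus K$, its smallest coordinate $\lambda_i$ is less than $t/(d+1)$, and its largest coordinate $\lambda_j$ is at least $1/(d+1)$. Hence $i\neq j$ and $\lambda_i<t\lambda_j$. Therefore
\[
x=\frac{\lambda_i}t\,v_{ij}+\Bigl(\lambda_j-\frac{1-t}t\lambda_i\Bigr)v_j+\sum_{l\ne i,j}\lambda_lv_l
\]
is a convex combination, and $x\in D_{ij}$.
\end{proof}

\begin{lemma}\label{simplex}
For every $d$-simplex $D$ and every $\eps>0$, $H(\eps|D|^{1/q},D)\le C\eps^{-d/2}$.
\end{lemma}

\begin{proof}
By (a), the left side is a function $E(\eps)$ that does not depend on $D$. Fix a simplex $D$ of volume $1$, so that $\cC_r(D)\subset\cC_1(D)$. Put $n=d(d+1)$, define $a\in(0,1)$ by $na^{d/2}=1/2$, and apply Lemma~\ref{cover} with $t^{1/q}=a/(n+1)$.

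Let $0<\eps<1$. We cover $\cC_r(D)$ by cells of radius $\eps/(n+1)$ on each of the $n+1$ pieces. On $K$, Lemmas \ref{lip} and \ref{interior} show that $\exp(C_0\eps^{-d/2})$ cells suffice, where $C_0=C_0(d,p,r)$. On $D_{ij}$, the restrictions belong to $\cC_r(D_{ij})$ and the radius equals $(\eps/a)|D_{ij}|^{1/q}$, so $\exp E(\eps/a)$ cells suffice. By (c),
\[
E(\eps)\le C_0\eps^{-d/2}+nE(\eps/a).
\]
In terms of $G(\eps)=\eps^{d/2}E(\eps)$, this reads $G(\eps)\le C_0+\frac12G(\eps/a)$. By (b), $G$ vanishes on $[1,\infty)$. Finitely many iterations therefore give $G(\eps)\le2C_0$.
\end{proof}

\subsection{Combining Simplices}

To get linear dependence on the number of simplices, we record how the mass of $|f|^r$ is shared among them. This device is taken from \cite[Section 2.4]{GW}.

\begin{lemma}\label{combine}
Let $|\Omega|=1$, and let $D_1,\dots,D_m\subset\Omega$ be $d$-simplices with disjoint interiors. Suppose that $\eps,\eta_1,\dots,\eta_m>0$ satisfy
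\[
\Bigl|\Omega\setminus\bigcup_iD_i\Bigr|\le(2^{-1/p}\eps)^q,\qquad \sum_i\eta_i^q|D_i|\le(\eps/4)^q.
\]
Then $H(\eps,\Omega)\le m\log4+C\sum_i\eta_i^{-d/2}$.
\end{lemma}

\begin{proof}
For $f\in\cC_r(\Omega)$ put $k_i=1+\lfloor m\int_{D_i}|f|^r\rfloor$, or $k_i=1$ if $r=\infty$. These are positive integers with sum at most $2m$, so at most $\binom{2m}m\le4^m$ vectors $(k_i)$ occur.

Fix one such vector. The corresponding functions restrict to $(k_i/m)^{1/r}\cC_r(D_i)$. By Lemma~\ref{simplex}, they are covered on $D_i$ by $\exp(C\eta_i^{-d/2})$ cells of radius $\eps_i=(k_i/m)^{1/r}\eta_i|D_i|^{1/q}$. H\"older's inequality gives
\[
\Bigl(\sum_i\eps_i^p\Bigr)^{1/p}\le2^{1/r}\,\frac\eps4\le2^{-1/p}\eps.
\]
On the rest of $\Omega$, one cell of radius $2^{-1/p}\eps$ suffices by (b). Now apply (c).
\end{proof}

\subsection{Polytopes: Theorem \ref{thm1} (ii)}\label{s:poly}

By (a) and (b) we may assume that $|\Omega|=1$ and $\eps<1$. Lemma~\ref{combine} with $\eta_i=\eps/4$ gives $H(\eps,\Omega)\le Cm\eps^{-d/2}$. This proves both the covering and the bracketing bound. The last sentence of the theorem is the combinatorial fact, also quoted in \cite{GW}, that a $d$-polytope with $v$ vertices has a triangulation into $O(v^{\lceil d/2\rceil})$ simplices \cite[Corollary 2.3]{RS}. \qed

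\subsection{General Bodies: Theorem \ref{thm2}}

Assume that $|\Omega|=1$. Let $s\ge1$ be the least integer with $2^{-s}\le4\delta$, so that $2^{-s-1}>\delta$. Put $m_0=0$, $m_k=S_\cD(2^{-k})$ and $m=m_s$. If $m=\infty$, the right side of the theorem is infinite. Otherwise, choosing weights as in \cite{Gu,GW}, set
\[
W=\sum_{i\le m}|D_i|^{1-\beta},\qquad \eta_i=\frac\eps4\,W^{-1/q}|D_i|^{-\beta/q}.
\]
Since $\beta d/(2q)=1-\beta$, Lemma~\ref{combine} yields
\[
H(\eps,\Omega)\le m\log4+CW^{1/\beta}\eps^{-d/2}.
\]
As $S_\cD$ is non-increasing, $m\log2\le\int_{2^{-s-1}}^{2^{-s}}S_\cD(t)\,dt/t$. The simplices with $m_{k-1}<i\le m_k$ have total volume at most $2^{1-k}$. By H\"older's inequality, their contribution to $W$ is at most
\[
m_k^\beta\,2^{(1-k)(1-\beta)}\le4\int_{2^{-k-1}}^{2^{-k}}\Bigl(\frac{S_\cD(t)}t\Bigr)^\beta dt.
\]
Summing over $1\le k\le s$ finishes the proof. \qed

\subsection{The Worst Case: Theorem \ref{thm3}}\label{s:worst}

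For $d=1$ the result is contained in Theorem~\ref{thm1}. Let $d\ge2$. It suffices to find $\cD$ with
\begin{equation}\label{Sbound}
S_\cD(t)\le Ct^{-(d-1)/2},\qquad 0<t<1.
\end{equation}
Indeed, the two integrands in Theorem~\ref{thm2} are then at most $Ct^{-(d+1)/2}$ and $Ct^{-\beta(d+1)/2}$, and $\beta(d+1)/2-1$ has the sign of $(d-1)q-d$. Integrating from $\delta=c\eps^q$ gives the three cases.

Since the error in \eqref{Sbound} is measured by volume, interpolation on a uniform grid is enough; compare the $L^1$ interpolation bound in \cite[Section 2]{BCD}. Assume \eqref{position}, and let $g$ be the gauge of $\Omega$, so that $\Omega=\{g\le1\}$. It is convex, positively homogeneous and $1$-Lipschitz, and $g\ge1/(3d)$ on the boundary of $[-1,1]^d$. We work separately in the cone over each facet $F\cong[-1,1]^{d-1}$ of this cube.

For $k\ge0$ and $h=2^{-k}$, cut $F$ by the hyperplanes $y_i\in h\Z$ and $y_i-y_j\in h\Z$. This is Freudenthal's triangulation $\mathcal T_k$. It splits each grid cube of side $h$ into $(d-1)!$ simplices spanned by vertices of that cube, and $\mathcal T_{k+1}$ refines $\mathcal T_k$. Let $g_k$ be linear on the cone over each simplex of $\mathcal T_k$ and equal to $g$ at the vertices. By convexity $g\le g_{k+1}\le g_k$, so the sets $P_k=\{g_k\le1\}$ increase and lie in $\Omega$.

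The set $P_0$ consists of $(d-1)!\,2^{d-1}$ simplices. In the cone over a simplex of $\mathcal T_{k+1}$, the bounded set $\{g_{k+1}\le1\le g_k\}$ is defined by $d+2$ linear inequalities. It is therefore null or can be triangulated into at most $C$ simplices. Form $\cD$ by listing these simplices level by level, for all facets $F$ together. Then its first $C2^{k(d-1)}$ terms fill all the sets $P_k$ up to a null set. In the cone over $F$, the volume of $\Omega\setminus P_k$ is
\[
\frac1d\int_F(g^{-d}-g_k^{-d})\le C\int_F(g_k-g).
\]
So \eqref{Sbound} will follow once we show that $\int_F(g_k-g)\le Ch^2$.

Consider a grid cube with center $z$ and vertices $z+w$, where $w\in\{\pm h/2\}^{d-1}$. Let $\ell$ be an affine function supporting $g$ at $z$, and put $\Delta_w(z)=g(z+w)-2g(z)+g(z-w)$. On this cube,
\[
g_k-g\le g_k-\ell\le\max_w\,(g-\ell)(z+w)\le\sum_w\Delta_w(z).
\]
For fixed $w$, the centers lie on at most $Ch^{2-d}$ lines parallel to $w$. Along each line, the second differences of $g$ with step $w$ are non-negative and telescope, so their sum is at most $2\|w\|\le Ch$. Hence $\int_F(g_k-g)\le Ch^{d-1}\cdot h^{2-d}\cdot h=Ch^2$. \qed

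\subsection{The Lower Bound: Theorem \ref{thm1} (i)}\label{s:lower}

We use the classical cap construction \cite{Du,Br} and the Varshamov--Gilbert count. Suppose that $\cC_r(\Omega)$ contains functions $f_\sigma$, indexed by the subsets $\sigma$ of $\{1,\dots,n\}$, such that $\|f_\sigma-f_\tau\|_p>2\eps$ whenever $\#(\sigma\triangle\tau)\ge n/4$. By Hoeffding's bound $\mathbb P(\mathrm{Bin}(n,\frac12)\le n/4)\le e^{-n/8}$, a ball of radius $\eps$ contains at most $2^ne^{-n/8}$ of them. Hence
\begin{equation}\label{VG}
\log N(\eps,\cC_r(\Omega),\|\cdot\|_p)\ge n/8.
\end{equation}

Assume \eqref{position}. Divide $[-1,1]^d$ into $n=k^d$ equal cubes with centers $z_i$, and put
\[
\varphi_i(x)=(k^{-2}-\|x-z_i\|^2)_+,\qquad F_\sigma(x)=\|x\|^2+\sum_{i\in\sigma}\varphi_i(x).
\]
The $\varphi_i$ are positive on disjoint sets. So $F_\sigma$ is the maximum of $\|x\|^2$ and the affine functions $\|x\|^2+k^{-2}-\|x-z_i\|^2$, $i\in\sigma$, and it is convex. Also $0\le F_\sigma\le M:=9d^3+1$ on $\Omega$, so $f_\sigma=M^{-1}|\Omega|^{-1/r}F_\sigma\in\cC_r(\Omega)$.

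Each $\varphi_i$ has integral $c_dk^{-d-2}$, and $|\Omega|\le(6d)^d$. For $\#(\sigma\triangle\tau)\ge n/4$ it follows that
\[
\|f_\sigma-f_\tau\|_p\ge|\Omega|^{\frac1p-1}\|f_\sigma-f_\tau\|_1>2bk^{-2}|\Omega|^{1/q},
\]
where $b\in(0,1)$ depends only on $d$. For $0<\eps\le b$, take $k=\lfloor\sqrt{b/\eps}\rfloor$ in \eqref{VG} to get
\[
\log N(\eps|\Omega|^{1/q},\cC_r(\Omega),\|\cdot\|_p)\ge2^{-d-3}(b/\eps)^{d/2}.
\]
For $b<\eps<1$ the left side is at least $\log2$, because the constant functions $\pm|\Omega|^{-1/r}$ are at distance $2|\Omega|^{1/q}$. \qed

\subsection{The Ball: Theorem \ref{thm4}}

By Theorem~\ref{thm1} (i), it remains to obtain the exponent $(d-1)q/2$ for $d\ge2$ and small $\eps$. We rescale the cap functions of \cite{GW}. Let $\Omega$ be the unit ball and $0<\rho<1/2$. Choose $n\ge c\rho^{1-d}$ unit vectors $z_i$ at mutual distances at least $3\rho$, and put
\[
\varphi_i(x)=\bigl(1-\rho^{-2}(1-\langle x,z_i\rangle)\bigr)_+ .
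\]
These are convex functions from $\Omega$ to $[0,1]$. Where $\varphi_i>0$, we have $\|x-z_i\|^2<2\rho^2$ and $\|x\|>1-\rho^2$. So their supports are disjoint and lie in a shell of volume at most $C\rho^2$. Consequently $f_\sigma=c\rho^{-2/r}\sum_{i\in\sigma}\varphi_i$ belongs to $\cC_r(\Omega)$ for a suitable $c$.

Each $\varphi_i$ is at least $1/2$ on a cap of volume at least $c\rho^{d+1}$. For $\#(\sigma\triangle\tau)\ge n/4$ this gives
\[
\|f_\sigma-f_\tau\|_p\ge c\rho^{-2/r}(n\rho^{d+1})^{1/p}\ge c\rho^{2/q}.
\]
Take $\rho=C\eps^{q/2}$ with $C$ large, and apply \eqref{VG}. \qed

\end{document}
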